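# Robust community detection with arbitrary outlier nodes: a short proof by rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Li (2015) proved that a trace-penalized semidefinite program exactly recovers the communities of a stochastic block model to which arbitrary outlier nodes have been added. Their proof solves an auxiliary optimization problem and builds a dual certificate from its Lagrange multipliers. We give a short proof that needs neither step. An explicit formula rounds any feasible matrix to one that is exact on the inliers, and the objective drops by an amount proportional to the $\ell_1$ error removed. The argument uses elementary matrix inequalities and two standard concentration bounds. It yields the full theorem under slightly weaker hypotheses, together with an error bound for feasible matrices that are only nearly optimal.

## 1. Introduction

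Many data sets in the natural and social sciences are networks, and a basic step in their analysis is to divide the nodes into densely connected groups. The usual benchmark for this task is the stochastic block model (SBM) of Holland, Laskey and Leinhardt (1983), in which edges appear independently with probabilities determined by the groups of their endpoints.

Semidefinite programming under the SBM has been analyzed in two ways. Dual arguments exhibit a certificate of optimality for the planted solution; see, for example, Chen, Sanghavi and Xu (2014) and Hajek, Wu and Xu (2016). Primal arguments compare the planted solution directly with an arbitrary feasible matrix; see Chen and Xu (2016), Guédon and Vershynin (2016) and Fei and Chen (2019). Both are reviewed by Li, Chen and Xu (2021). Partial recovery from corrupted graphs has also been studied extensively [see, e.g., Makarychev, Makarychev and Vijayaraghavan (2016), Liu and Moitra (2022) and Hopkins et al. (2026)].

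Our subject is the exact recovery theorem of Cai and Li (2015, Theorem 3.1), which allows some nodes to have arbitrary edges. The model prescribes nothing about these nodes, so there is no planted solution on the whole graph. Cai and Li produce a candidate by solving an auxiliary quadratic program. They then bound its Lagrange multipliers, assemble a dual certificate, verify that it is positive semidefinite, and deduce the form of all other solutions. This takes six lemmas, proved in a supplement. The extension to degree-corrected models by Qian, Chen and Minca (2019) follows the same plan, and we know of no proof that departs from it. This raises the following question:

> Can exact recovery of the inliers be proved without determining what the optimal solution does on the outliers?

We show that it can. Rather than look for one candidate that beats every feasible matrix, we build from each feasible matrix a candidate that beats it. The new ingredients are an elementary factorization (Lemma 5.4) and its use to round the outliers. The estimate for the inlier block adapts the primal arguments of Chen and Xu (2016) and Fei and Chen (2019).

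### 1.1. Generalized stochastic block model

The model is that of Cai and Li (2015). A simple undirected graph with adjacency matrix $A$ has $N=n+m$ nodes, divided into a set $\mathcal I$ of $n$ inliers and a set $\mathcal O$ of $m$ outliers. A labeling $\phi:\mathcal I\to\{1,\dots,r\}$ splits the inliers into communities $\mathcal C_k=\phi^{-1}(k)$ of sizes $l_k$, the smallest size being $n_{\min}\ge1$.

Distinct inliers $i,j$ are joined independently with probability $B_{\phi(i)\phi(j)}$, where $B$ is a symmetric $r\times r$ matrix. We write $K=A_{\mathcal{II}}$ for the resulting block of $A$. The edges with an endpoint in $\mathcal O$ are arbitrary and may depend on $K$. Put
$$
p^-=\min_k B_{kk},\qquad q^+=\max_{k\ne k'}B_{kk'},\qquad \delta=p^--q^+,
$$
with $q^+=0$ if $r=1$, and assume $\delta>0$.

Let $S$ be the $n\times r$ membership matrix, $S_{ik}=\mathbf 1\{\phi(i)=k\}$. The target is the matrix $SS^\top$, whose $(i,j)$ entry is $1$ if $\phi(i)=\phi(j)$ and $0$ otherwise.

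### 1.2. Organization of the paper

Section 2 recalls the semidefinite program. Section 3 states the theorem, compares it with the original and explains the idea of the proof. Section 4 discusses the trace penalty. The complete proof is in Section 5.

## 2. Methodology

Let $I_N$ and $J_N$ be the $N\times N$ identity and all-ones matrices, and let $\langle\cdot,\cdot\rangle$ be the trace inner product. Given tuning parameters $\alpha$ and $\lambda$, define
$$
E=\alpha I_N+\lambda(J_N-I_N)-A .
$$
The program of Cai and Li is
$$
\begin{aligned}
&\text{minimize} && \langle E,X\rangle\\
&\text{subject to} && X\succeq0,\qquad 0\le X_{ij}\le1\quad\text{for all } i,j .
\end{aligned}
\tag{2.1}
$$
Here $\lambda$ is a threshold between the two edge densities, and $\alpha$ penalizes the trace. The feasible set is compact, so the minimum is attained. We denote its value by $\mathrm{OPT}$. The Gram matrix of any nonnegative vectors of length at most $1$ is feasible, and our candidates will be of this kind.

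## 3. Theoretical guarantees

Write $\|M\|_1=\sum_{i,j}|M_{ij}|$ for the entrywise $\ell_1$ norm.

**Theorem 3.1.** *There is a numerical constant $C$ with the following property. Suppose that $\alpha\ge3m$, that*
$$
\delta>C\left(\sqrt{\frac{p^-\log n}{n_{\min}}}+\frac{\alpha}{n_{\min}}+\sqrt{\frac{rq^+}{n_{\min}}}+\frac{m\sqrt r}{n_{\min}}+\frac{nmp^-}{\alpha\, n_{\min}}\right),
\tag{3.1}
$$
*where the last term is read as $0$ if $m=0$, and that*
$$
q^++\frac\delta4<\lambda<p^--\frac\delta4 .
\tag{3.2}
$$
*Then, with probability at least $1-n^{-4}$, for every choice of the outlier edges and every feasible $X$,*
$$
\frac{\delta}{16}\,\bigl\|X_{\mathcal{II}}-SS^\top\bigr\|_1\le\langle E,X\rangle-\mathrm{OPT}.
\tag{3.3}
$$
*In particular, every solution $\widehat X$ of (2.1) satisfies $\widehat X_{\mathcal{II}}=SS^\top$.*

The last assertion is the conclusion of Theorem 3.1 of Cai and Li (2015). Their statement differs from ours in three respects.

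- Their gap condition has $\sqrt{nq^+}/n_{\min}$ as its third term and $\alpha-2m$ in place of $\alpha$ in its last term. It implies (3.1), because $rn_{\min}\le n$.
- They also assume $p^-\ge C\log n/n_{\min}$.
- Their success probability is $1-1/n-2r/n^2-cr/n_{\min}^4$, which is smaller than ours.

Thus Theorem 3.1 contains their theorem. Their bound on the misclassification rate of a subsequent $k$-means step uses only the form of $\widehat X$, so it carries over as well.

Two regimes considered by Cai and Li illustrate (3.1). If $r$ is fixed, $n_{\min}\asymp n$, and $p^-\asymp\delta$ is a large multiple of $(\log n)/n$, then a suitable $\alpha\asymp\log n$ allows on the order of $\log n$ outliers. If $\delta\asymp1$, $r\asymp n^{1/4}$ and $n_{\min}\asymp n^{3/4}$, then a suitable $\alpha\asymp n^{3/4}$ allows on the order of $\sqrt n$ outliers.

**Remark 3.1.** The idea of the proof is geometric. View a feasible $X$ as the Gram matrix of $N$ vectors. We choose coordinates in which each vector consists of a nonnegative part in $\mathbb R^r$ and a residual. For an inlier, the first part is on average close to the basis vector of its community. We replace each inlier by that basis vector, and we delete the residual of each outlier.

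The first operation gains a multiple of $\delta$ per unit of $\ell_1$ error. The second saves trace penalty, which compensates for the edges of an outlier of moderate degree. For an outlier of high degree, we use the freed length to move its vector toward all communities at once. The gain from this move grows with the degree, and it is the source of the term $m\sqrt r/n_{\min}$.

## 4. Discussion

Inequality (3.3) shows that a feasible matrix within $\varepsilon$ of the optimal value has $\ell_1$ error at most $16\varepsilon/\delta$ on the inliers. If $\varepsilon<\delta/32$, rounding its inlier entries to the nearest integer already returns $SS^\top$.

Cai and Li observed that $\alpha=0$ performs well in simulations and asked whether this parameter is needed. For the exact identity $\widehat X_{\mathcal{II}}=SS^\top$, it is. Take $\alpha=0$ and $1/n_{\min}\le\lambda<1$, and let there be one outlier $o$, adjacent to a single inlier $i_0$.

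If $X$ is feasible and $X_{\mathcal{II}}=SS^\top$, then the inliers of $\mathcal C_k$ have the same Gram vector, so $X_{io}$ takes one value $x_k\ge0$ on $\mathcal C_k$. Hence
$$
\langle E,X\rangle-\langle E_{\mathcal{II}},SS^\top\rangle=2\sum_k\bigl(\lambda l_k-\mathbf 1\{k=\phi(i_0)\}\bigr)x_k\ge0 .
$$
Now work in $\mathbb R^{r+1}$ with basis $e_1,\dots,e_{r+1}$. Assign $e_{r+1}$ to $o$, assign $(\cos\theta)e_{\phi(i_0)}+(\sin\theta)e_{r+1}$ to $i_0$, and assign $e_{\phi(i)}$ to every other inlier $i$. For small $\theta>0$ the Gram matrix is feasible, and the same difference equals $-2(1-\lambda)\sin\theta+O(\theta^2)<0$. So no solution is exact on the inliers. This example does not rule out accurate clustering by a later $k$-means step when $\alpha=0$.

## 5. Proofs

### 5.1. Notation

We abbreviate $p=p^-$ and $q=q^+$, and assume $n\ge2$, since the theorem is vacuous otherwise. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. The standard basis of $\mathbb R^r$ is $e_1,\dots,e_r$, and $\mathbf 1_r$ is their sum. Let $L$ be the $n\times n$ diagonal matrix with $L_{ii}=l_{\phi(i)}$.

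By (3.2), $0<\lambda<1$. Thus $E_{ii}=\alpha$, and $|E_{ij}|=|\lambda-A_{ij}|\le1$ for $i\ne j$. For a feasible $X$ we write $\Delta=X_{\mathcal{II}}-SS^\top$. The constraints give
$$
\Delta_{ij}\le0\ \text{ if }\phi(i)=\phi(j),\qquad \Delta_{ij}\ge0\ \text{ if }\phi(i)\ne\phi(j).
\tag{5.1}
$$

### 5.2. Preliminaries

We quote two general concentration inequalities. The second takes the place of the spectral norm bound that Cai and Li also import to obtain the log-free third term of their gap condition.

**Lemma 5.1** [Bernstein's inequality; see Boucheron, Lugosi and Massart (2013), Chapter 2]. *If $\zeta$ is a sum of independent centered random variables, each bounded by $1$ in absolute value, and $\operatorname{Var}\zeta\le v$, then for $t>0$,*
$$
\mathbb P(|\zeta|\ge t)\le2\exp\Bigl(-\frac{t^2}{2v+2t/3}\Bigr).
$$

**Lemma 5.2** [Bandeira and van Handel (2016), Corollary 3.12 and Remark 3.13]. *Let $Q$ be an $n\times n$ symmetric matrix whose entries on and above the diagonal are independent and centered. Suppose $|Q_{ij}|\le\sigma_*$ for all $i,j$, and $\sum_j\mathbb EQ_{ij}^2\le\sigma^2$ for all $i$. Then, for a numerical constant $c_0$ and all $t>0$,*
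$$
\mathbb P(\|Q\|\ge c_0\sigma+t)\le n\exp\Bigl(-\frac{t^2}{c_0\sigma_*^2}\Bigr).
$$

### 5.3. Supporting lemmas

The first lemma contains all the probability in the proof, and it involves only the inliers. Its monotone comparison with a homogeneous model is familiar from Feige and Kilian (2001) and Chen, Sanghavi and Xu (2014).

**Lemma 5.3.** *Under the hypotheses of Theorem 3.1, with probability at least $1-n^{-4}$ there are symmetric matrices $F$ and $M$ with $E_{\mathcal{II}}=F+M$ such that*
$$
F_{ij}\le-\frac\delta4\ \text{ if }\phi(i)=\phi(j),\qquad F_{ij}\ge\frac\delta4\ \text{ if }\phi(i)\ne\phi(j),
\tag{5.2}
$$
$$
|(MS)_{ik}|\le\frac{\delta}{64}\,l_k\ \text{ for all } i,k,\qquad M\succeq-\frac{\delta}{64}L .
\tag{5.3}
$$

*Proof.* Let $\bar K=qJ_n+\delta SS^\top$, which equals $p$ within communities and $q$ across them. The assertion depends only on $K$, so we may generate $K$ from independent uniform variables $\xi_{ij}=\xi_{ji}$ on $[0,1]$. For $i\neq j$ set
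$$
K_{ij}=\mathbf 1\{\xi_{ij}<B_{\phi(i)\phi(j)}\},\qquad K'_{ij}=\mathbf 1\{\xi_{ij}<\bar K_{ij}\},
$$
and give both matrices zero diagonal. Let $U=K'-\mathbb EK'=K'-\bar K+pI_n$, and define
$$
F=(\lambda J_n-\bar K)+(K'-K),\qquad M=(\alpha+p-\lambda)I_n-U .
$$
Then $F+M=E_{\mathcal{II}}$. Since $K'\le K$ within communities and $K'\ge K$ across them, (5.2) follows from (3.2).

Put $\eta=\delta/128$. From $\delta\le p$ and (3.1),
$$
\delta n_{\min}\ge\delta^2n_{\min}/p>C^2\log n .
\tag{5.4}
$$
For large $C$, (3.1) and (5.4) give $0\le\alpha+p-\lambda\le\alpha+1\le\eta n_{\min}$. So (5.3) holds provided that
$$
|(US)_{ik}|\le\eta l_k\ \text{ for all } i,k,\qquad \|L^{-1/2}UL^{-1/2}\|\le\eta .
$$

The entry $(US)_{ik}$ is a sum of independent centered Bernoulli variables with total variance at most $pl_k$. As $\eta\le p$, Lemma 5.1 bounds the probability of $|(US)_{ik}|>\eta l_k$ by $2\exp(-\eta^2l_k/(3p))$.

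The matrix $L^{-1/2}UL^{-1/2}$ satisfies the hypotheses of Lemma 5.2 with $\sigma_*=1/n_{\min}$ and $\sigma^2=(p+rq)/n_{\min}$. For large $C$, (3.1) gives $c_0\sigma\le\eta/2$, and we take $t=\eta/2$.

The total failure probability is therefore at most
$$
2n^2\exp\Bigl(-\frac{\eta^2n_{\min}}{3p}\Bigr)+n\exp\Bigl(-\frac{\eta^2n_{\min}^2}{4c_0}\Bigr),
$$
which by (5.4) is at most $n^{-4}$ for large $C$. ∎

The second lemma is deterministic. It provides the coordinates described in Remark 3.1.

**Lemma 5.4.** *For every feasible $X$ there is an $N\times r$ matrix $Y$ with nonnegative entries such that $R:=X-YY^\top\succeq0$ and the difference $H:=Y_{\mathcal I}-S$ between the inlier rows of $Y$ and $S$ satisfies*
$$
\sum_{i\in\mathcal I}\sum_{k=1}^r l_k|H_{ik}|\le2\|\Delta\|_1 .
\tag{5.5}
$$

*Proof.* Define
$$
\tau_k=\sum_{i\in\mathcal I}\sum_{j\in\mathcal C_k}|\Delta_{ij}|,\qquad a_k=l_k+\frac{\tau_k}{l_k},\qquad Y_{ik}=\frac1{a_k}\sum_{j\in\mathcal C_k}X_{ij}\ge0 .
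$$
In matrix form, $Y=X\bar SD^{-1}$, where $D=\operatorname{diag}(a_1,\dots,a_r)$ and $\bar S$ is $S$ extended by zero rows on $\mathcal O$.

The matrix $\bar S^\top X\bar S$ has nonnegative entries, and its $k$th row sum is at most $l_k^2+\tau_k\le a_k^2$. Hence $D^2-\bar S^\top X\bar S$ is diagonally dominant with nonnegative diagonal, and so it is positive semidefinite. Equivalently, $T=X^{1/2}\bar SD^{-1}$ has $\|T\|\le1$. Therefore
$$
YY^\top=X^{1/2}TT^\top X^{1/2}\preceq X .
$$

For $i\in\mathcal I$ we have $a_kH_{ik}=\sum_{j\in\mathcal C_k}\Delta_{ij}-(\tau_k/l_k)S_{ik}$. Summing absolute values over $i$ gives $a_k\sum_i|H_{ik}|\le2\tau_k$. Now use $a_k\ge l_k$ and $\sum_k\tau_k=\|\Delta\|_1$. ∎

### 5.4. Proof of Theorem 3.1

Assume that the event of Lemma 5.3 holds. Fix any outlier edges and any feasible $X$, and take $Y,R,H$ from Lemma 5.4. We construct a feasible $X'$ with $\langle E,X-X'\rangle\ge(\delta/16)\|\Delta\|_1$. Since $\langle E,X'\rangle\ge\mathrm{OPT}$, this proves (3.3).

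#### 5.4.1. Solution candidate

Let $y_j\in\mathbb R^r$ be the $j$th row of $Y$, so that $\|y_j\|^2=X_{jj}-R_{jj}\le1-R_{jj}$. For an outlier $j$, define its excess degree $b_j$ and a step length $t_j$ by
$$
b_j=\max\Bigl\{0,\ \sum_{i\in\mathcal I}A_{ij}-\lambda n\Bigr\},\qquad t_j=\frac{R_{jj}}8\,\mathbf 1\{b_j>0\}.
$$
Let $X'$ be the Gram matrix of the vectors
$$
v_i=e_{\phi(i)}\quad(i\in\mathcal I),\qquad v_j=y_j+\frac{t_j}{\sqrt r}\mathbf 1_r\quad(j\in\mathcal O).
$$
These vectors are nonnegative, and $\|v_j\|\le\sqrt{1-R_{jj}}+R_{jj}/8\le1$. So $X'$ is feasible, and $X'_{\mathcal{II}}=SS^\top$.

#### 5.4.2. Contribution of the inliers

Expanding $X_{\mathcal{II}}=(S+H)(S+H)^\top+R_{\mathcal{II}}$ gives
$$
\Delta=SH^\top+HS^\top+\Gamma,\qquad \Gamma:=HH^\top+R_{\mathcal{II}}\succeq0 .
$$
Since $\Delta_{ii}\le0$, the diagonal of this identity shows that
$$
R_{ii}\le\Gamma_{ii}\le2|H_{i\phi(i)}|\qquad(i\in\mathcal I).
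\tag{5.6}
$$
By (5.3), (5.6) and (5.5),
$$
\langle M,\Delta\rangle=2\langle MS,H\rangle+\langle M,\Gamma\rangle
\ge-\frac{\delta}{32}\sum_{i,k}l_k|H_{ik}|-\frac{\delta}{64}\sum_il_{\phi(i)}\Gamma_{ii}
\ge-\frac\delta8\|\Delta\|_1 .
$$
By (5.1) and (5.2), $\langle F,\Delta\rangle\ge(\delta/4)\|\Delta\|_1$. Adding the two bounds,
$$
\langle E_{\mathcal{II}},(X-X')_{\mathcal{II}}\rangle\ge\frac\delta8\|\Delta\|_1 .
\tag{5.7}
$$
This finishes the proof if $m=0$. From now on $m\ge1$, and hence $\alpha>0$.

#### 5.4.3. Contribution of the outliers

Consider first pairs of outliers. The matrix $E_{\mathcal{OO}}$ has diagonal entries $\alpha$, and the other entries of each row have absolute values summing to at most $m\le\alpha/3$. Thus $E_{\mathcal{OO}}\succeq(2\alpha/3)I_m$, and its absolute row sums are at most $4\alpha/3$. For $j,j'\in\mathcal O$,
$$
X_{jj'}-X'_{jj'}=R_{jj'}-(v_j-y_j)^\top v_{j'}-y_j^\top(v_{j'}-y_{j'}),
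$$
and the last two terms have absolute values at most $t_j$ and $t_{j'}$. Since $R\succeq0$ and $t_j\le R_{jj}/8$,
$$
\langle E_{\mathcal{OO}},(X-X')_{\mathcal{OO}}\rangle\ge\frac{2\alpha}3\sum_{j\in\mathcal O}R_{jj}-\frac{8\alpha}3\sum_{j\in\mathcal O}t_j\ge\frac\alpha3\sum_{j\in\mathcal O}R_{jj}.
\tag{5.8}
$$

Next fix an outlier $j$. For $i\in\mathcal I$,
$$
X_{ij}-X'_{ij}=-\frac{t_j}{\sqrt r}+(Hy_j)_i+R_{ij}.
$$
Whenever $t_j\ne0$ we have $\sum_{i\in\mathcal I}E_{ij}=-b_j$. Also $|E_{ij}|\le1$, and the entries of $y_j$ lie in $[0,1]$. Therefore
$$
2\sum_{i\in\mathcal I}E_{ij}(X_{ij}-X'_{ij})\ge\frac{b_j}{4\sqrt r}R_{jj}-2\|H\|_1-2\Bigl|\sum_{i\in\mathcal I}E_{ij}R_{ij}\Bigr| .
\tag{5.9}
$$
To bound the last sum, note that
$$
\sum_{i\in\mathcal I}E_{ij}^2\le\sum_{i\in\mathcal I}(\lambda+A_{ij})\le2\lambda n+b_j,\qquad
\sum_{i\in\mathcal I}R_{ij}^2\le R_{jj}\sum_{i\in\mathcal I}R_{ii}\le2R_{jj}\|H\|_1,
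$$
where the second chain uses $R\succeq0$ and (5.6). Let $\gamma_j=\alpha/3+b_j/(4\sqrt r)$, the total coefficient of $R_{jj}$ gained in (5.8) and (5.9). The Cauchy–Schwarz inequality and $2\sqrt{xy}\le\gamma_jx+y/\gamma_j$ give
$$
2\Bigl|\sum_{i\in\mathcal I}E_{ij}R_{ij}\Bigr|
\le\gamma_jR_{jj}+\frac{2(2\lambda n+b_j)}{\gamma_j}\|H\|_1
\le\gamma_jR_{jj}+\Bigl(\frac{12\lambda n}{\alpha}+8\sqrt r\Bigr)\|H\|_1 .
$$

Substitute this in (5.9), sum over $j\in\mathcal O$, and add (5.7) and (5.8). The terms in $R_{jj}$ cancel, leaving
$$
\langle E,X-X'\rangle\ge\frac\delta8\|\Delta\|_1-m\Bigl(\frac{12\lambda n}{\alpha}+10\sqrt r\Bigr)\|H\|_1 .
$$
Finally, $\|H\|_1\le2\|\Delta\|_1/n_{\min}$ by (5.5), and $\lambda<p$. Hence, by (3.1) with $C\ge384$,
$$
\langle E,X-X'\rangle\ge\left[\frac\delta8-24\Bigl(\frac{nmp}{\alpha\,n_{\min}}+\frac{m\sqrt r}{n_{\min}}\Bigr)\right]\|\Delta\|_1\ge\frac\delta{16}\|\Delta\|_1 .
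$$
This proves (3.3) and the theorem. ∎

## References

Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* **44** 2479–2506.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities: A Nonasymptotic Theory of Independence.* Oxford Univ. Press.

Cai, T. T. and Li, X. (2015). Robust and computationally feasible community detection in the presence of arbitrary outlier nodes. *Ann. Statist.* **43** 1027–1059.

Chen, Y., Sanghavi, S. and Xu, H. (2014). Improved graph clustering. *IEEE Trans. Inform. Theory* **60** 6440–6455.

Chen, Y. and Xu, J. (2016). Statistical-computational tradeoffs in planted problems and submatrix localization with a growing number of clusters and submatrices. *J. Mach. Learn. Res.* **17**(27) 1–57.

Fei, Y. and Chen, Y. (2019). Exponential error rates of SDP for block models: Beyond Grothendieck's inequality. *IEEE Trans. Inform. Theory* **65** 551–571.

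Feige, U. and Kilian, J. (2001). Heuristics for semirandom graph problems. *J. Comput. System Sci.* **63** 639–671.

Guédon, O. and Vershynin, R. (2016). Community detection in sparse networks via Grothendieck's inequality. *Probab. Theory Related Fields* **165** 1025–1049.

Hajek, B., Wu, Y. and Xu, J. (2016). Achieving exact cluster recovery threshold via semidefinite programming. *IEEE Trans. Inform. Theory* **62** 2788–2797.

Holland, P. W., Laskey, K. B. and Leinhardt, S. (1983). Stochastic blockmodels: First steps. *Social Networks* **5** 109–137.

Hopkins, S. B., Hua, Y., Mohanty, S., Rajaraman, A. and Steurer, D. (2026). Optimal robust community detection. arXiv:2611.25157.

Li, X., Chen, Y. and Xu, J. (2021). Convex relaxation methods for community detection. *Statist. Sci.* **36** 2–15.

Liu, A. and Moitra, A. (2022). Minimax rates for robust community detection. In *Proc. 63rd IEEE Symposium on Foundations of Computer Science.*

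Makarychev, K., Makarychev, Y. and Vijayaraghavan, A. (2016). Learning communities in the presence of errors. In *Proc. 29th Conference on Learning Theory.*

Qian, X., Chen, Y. and Minca, A. (2019). Clustering degree-corrected stochastic block model with outliers. arXiv:1906.03305.
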